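\documentclass[a4paper,british]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,babel,mathrsfs}
\usepackage[arrow,matrix]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}

\title[Towers of quasi-étale covers of klt spaces]{Towers of quasi-étale covers of klt spaces and a Skoda-type inequality}
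\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A finite cover of a singular variety can branch without branching along any
divisor. Greb, Kebekus and Peternell proved in \cite{GKP16} that this happens
only finitely often in a tower of Galois covers of a Kawamata log terminal (klt)
space. Their argument starts from Xu's finiteness theorem for local étale
fundamental groups \cite{Xu14}, which in turn rests on the minimal model
program. This raises a question.
\begin{quote}
  Can the theorem be derived directly from resolution of singularities and
  Kawamata--Viehweg vanishing?
\end{quote}
We show that it can. Apart from basic algebraic and analytic geometry, the proof
uses only log resolutions and the five textbook facts stated in
Section~\ref{sec:facts}. No finiteness theorem for fundamental groups is
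assumed, and no result of \cite{GKP16} is used.

\subsection{The case of finite towers}

The full result is Theorem~\ref{thm:main} below. Its best-known case reads as
follows. We call a morphism \emph{quasi-étale} if it is quasi-finite and étale
in codimension one.

\begin{thm}[{Finite towers, \cite[Thm.~1.1]{GKP16}}]\label{thm:special}
  Let $(X,\Delta)$ be a complex, quasi-projective klt pair, and let
  $X = Y_0 \leftarrow Y_1 \leftarrow Y_2 \leftarrow \cdots$ be finite,
  surjective, quasi-étale morphisms of normal varieties. If each $Y_i$ is Galois
  over $X$, then $Y_i \to Y_{i-1}$ is étale for all large $i$.
\end{thm}

\subsection{A bound for stabilisers}

The main step is an estimate that is uniform both in the cover and in the point.

\begin{thm}[Uniform bound for stabilisers]\label{thm:bound}
  For every complex, quasi-projective klt pair $(X,\Delta)$ there is a number
  $N$ with the following property. If $U \to X$ is étale and $Y \to U$ is a
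  quasi-étale Galois morphism of normal varieties, then the stabiliser of any
  point $y \in Y$ in the Galois group has order at most $N$.
\end{thm}

The proof is a dimension count. Set $n = \dim X$, and measure the singularity of
a function at $y$ by the reciprocal $\mu$ of its log canonical threshold. If the
stabiliser has order $d$, then the polynomials of degree at most $m$ on a
Noether normalisation of $X$ give rise to a space of functions on $Y$ that is
$d$ times as large. One of these functions has $\mu \geq d^{1/n}m/n$, and so do
its conjugates under the stabiliser. By Cramer's rule, the ideal of the
conjugates contains one of the original polynomials, up to a fixed factor. A
variant of Skoda's theorem shows that passing from generators to an element of
their ideal costs at most a factor $n$ in $\mu$, \emph{however many generators
there are}. As the polynomials satisfy $\mu = O(m)$, this bounds $d$.

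Xu's theorem, in its Henselian form, is thus a consequence of the argument.

\begin{cor}[{Local fundamental groups, cf.~\cite{Xu14,BGO17}}]\label{cor:xu}
  In the setting of Theorem~\ref{thm:bound}, let $x \in X$ be any point. The
  regular locus of $\Spec \sO^h_{X,x}$ has an étale fundamental group of order
  at most $N$.
\end{cor}

\subsection{Comparison with earlier proofs}

The proofs known to us combine a local finiteness theorem with a passage from
local to global.

For the local part, Xu \cite{Xu14} and Braun \cite{Bra21} use the minimal model
program. Xu and Zhuang \cite{XZ21} obtain a sharp bound from the uniqueness of
the minimiser of the normalised volume. Bhatt, Gabber and Olsson \cite{BGO17}
reduce modulo $p$ and apply the $F$-signature bound of Carvajal-Rojas, Schwede
and Tucker \cite{CST18}. Ajit--Apsley \cite{AA26} and Luo--Polstra \cite{LP26}
have recently shortened that route by bounding the $F$-signature from below,
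independently of $p$. Their work is the closest to Theorem~\ref{thm:bound}. It
also starts from a Noether normalisation, and \cite{AA26} also counts
polynomials of bounded degree. To reach complex covers along that route, one
still needs the theory of the $F$-signature and its behaviour under covers,
spreading out, and the theorem that klt singularities have strongly $F$-regular
reductions. Here, the place of all this is taken by Lemmas~\ref{lem:skoda} and
\ref{lem:count}. Our bound is not sharp, and we say nothing about topological
fundamental groups.

For the global part, \cite{GKP16} uses Whitney stratifications and an induction
over very general hyperplane sections. For finite covers of $X$, Stibitz
\cite{Sti17} uses alterations and Noetherian induction, and \cite{BGO17} uses
hypercovers; see \cite{BCGST19} for positive characteristic. From these papers
we take the idea of testing ramification on finitely many strata, and from
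\cite{Sti17,BGO17} that of passing to a smooth model. We need only the strata of
one normal crossing divisor on one resolution, and no induction. The return to
$X$ is by a theorem of Kollár, of which we include a short proof.

\subsection{Outline of the paper}

Section~\ref{sec:main} states the theorem in full. Part~\ref{part:prep} lists
the quoted facts and proves four lemmas. Part~\ref{part:proofs} contains the
dimension count and its application to towers.

\section{Main result}\label{sec:main}

In the general statement, the base is allowed to shrink at each step of the
tower.

\begin{thm}[{Main result, \cite[Thm.~2.1]{GKP16}}]\label{thm:main}
  Let $(X,\Delta)$ be a complex, quasi-projective klt pair with $\dim X \geq 2$,
  and let $S \subset X$ be closed of codimension at least two. Consider dense
  open sets $X \supseteq X_0 \supseteq X_1 \supseteq \cdots$ and a commutative
  diagram of normal varieties whose lower row consists of the inclusions,
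  \[
  \xymatrix{
    & Y_0 \ar[d]_{\eta_0} & Y_1 \ar[l]_{\gamma_1} \ar[d]_{\eta_1}
    & Y_2 \ar[l]_{\gamma_2} \ar[d]_{\eta_2} & \cdots \ar[l]_{\gamma_3} \\
    X & X_0 \ar[l] & X_1 \ar[l] & X_2 \ar[l] & \cdots. \ar[l]
  }
  \]
  Suppose that each $\gamma_i$ is quasi-finite and dominant, that each $\eta_i$
  is finite, surjective and Galois, and that both are étale outside
  $\eta_i^{-1}(S)$. Then $\gamma_i$ is étale for all large $i$.
\end{thm}

\begin{rem}[Deduction of Theorem~\ref{thm:special}]
  Take $X_i = X$ and $S = X_{\mathrm{sing}}$. The hypotheses hold by purity of
  the branch locus. For $\dim X \leq 1$ there is nothing to prove.
\end{rem}

\part{Preparations}\label{part:prep}

\section{Conventions and standard facts}\label{sec:facts}

\subsection{Conventions}

Varieties are complex, irreducible and of positive dimension, and points are
closed unless called generic. We use the terminology of \cite{KM98}. The
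boundary of a klt pair is an effective $\bQ$-divisor; we write \emph{sub-klt}
and \emph{sub-lc} when negative coefficients are allowed. Log resolutions are
projective. A \emph{Galois} morphism is the quotient map for a faithful action
of a finite group. It is étale if and only if the action is free.

\begin{notation}[Multiplier ideals]\label{not:J}
  Let $(Y,\Delta)$ be an affine klt pair and $\pi : W \to Y$ a log resolution.
  Write $K_W + \Delta_W = \pi^*(K_Y+\Delta)$ with $\pi_*\Delta_W = \Delta$. For
  an effective $\bQ$-divisor $D$ on $W$, set
  \[
  \sL(D) := \sO_W\bigl(-\lfloor \Delta_W + D \rfloor\bigr)
  \quad\text{and}\quad
  J(D) := H^0\bigl(W, \sL(D)\bigr).
  \]
  Since $\Delta$ is effective, $J(D)$ is an ideal of $\sO(Y)$. It decreases as
  $D$ increases. Since the pair is klt, $J(0) = \sO(Y)$.
\end{notation}

\subsection{Quoted results}

\begin{fact}[{Relative Kawamata--Viehweg vanishing, \cite[Cor.~2.68]{KM98}}]\label{fact:van}
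  In Notation~\ref{not:J}, if $\Delta_W + D$ has simple normal crossing support
  and $-D$ is $\pi$-nef, then $H^j\bigl(W,\sL(D)\bigr) = 0$ for all $j>0$. \qed
\end{fact}

\begin{fact}[{Inversion of adjunction, \cite[Thm.~5.50]{KM98}}]\label{fact:inv}
  Let $(Y,\Delta)$ be klt, let $B$ be a smooth curve with a point $0$, and let
  $\Phi$ be a regular function on $Y \times B$ whose restriction $f$ to
  $Y \times \{0\}$ is non-zero. Let $t>0$ be rational. If
  $(Y, \Delta + t \divisor f)$ is klt at $y$, then
  $(Y \times B, \Delta \times B + t \divisor \Phi)$ is klt at $(y,0)$. \qed
\end{fact}

\begin{fact}[{Small multiplicities, \cite[Prop.~9.5.13]{Laz04}}]\label{fact:mult}
  If $D$ is an effective $\bQ$-divisor on a smooth variety $Y$, of multiplicity
  at most one at every point, then $(Y,D)$ is lc. \qed
\end{fact}

\begin{fact}[{Finite pull-back, \cite[Prop.~5.20]{KM98}}]\label{fact:finite}
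  Let $\gamma : Y' \to Y$ be a finite, surjective morphism of normal varieties,
  and let $K_{Y'} + \Delta' = \gamma^*(K_Y+\Delta)$. If $(Y,\Delta)$ is sub-klt,
  or sub-lc, then so is $(Y',\Delta')$. In particular, if $(Y,\Delta)$ is klt
  and $\gamma$ is quasi-étale, then $(Y',\gamma^*\Delta)$ is klt. \qed
\end{fact}

\begin{fact}[{Euler characteristics, \cite[Prop.~1.1.28]{Laz04}}]\label{fact:chi}
  If $q : T' \to T$ is a finite étale morphism of degree $d$ between projective
  schemes and $\sQ$ is a coherent sheaf on $T$, then
  $\chi(q^*\sQ) = d \cdot \chi(\sQ)$. \qed
\end{fact}

\section{Three estimates for the Arnold multiplicity}

\begin{defn}[Arnold multiplicity]\label{def:mu}
  Let $(Y,\Delta)$ be an affine klt pair of dimension $n$, and let $y \in Y$ be
  a point. For $0 \neq f \in \sO(Y)$, set
  \[
  \mu(f) := \sup\nolimits_E \frac{\operatorname{ord}_E f}{A(E)}.
  \]
  Here $E$ runs through the prime divisors over $Y$ whose centre contains $y$,
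  and $A(E) > 0$ is the log discrepancy of $E$ with respect to $(Y,\Delta)$.
\end{defn}

This is the reciprocal of the log canonical threshold at $y$. Clearly
$\mu(ff') \leq \mu(f) + \mu(f')$, and $\mu$ is invariant under automorphisms of
$(Y,\Delta)$ that fix $y$. The supremum is computed on any log resolution $\pi$
of $(Y,\Delta + \divisor f)$. It is therefore rational, and for rational $t>0$
we have
\begin{equation}\label{eq:mu}
  t\mu(f) \geq 1
  \;\Leftrightarrow\; (Y,\Delta + t\divisor f) \text{ is not klt at } y
  \;\Leftrightarrow\; J(t \divisor \pi^* f) \subseteq \fm_y .
\end{equation}

\subsection{A Skoda-type inequality}

What matters in the first estimate is that its constant does not depend on $r$.

\begin{lem}[Elements of an ideal]\label{lem:skoda}
  In the setting of Definition~\ref{def:mu}, let $f, f_1, \dots, f_r \in \sO(Y)$
  be non-zero functions with $f \in (f_1,\dots,f_r)$. Then
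  \[
  \mu(f) \geq \frac1n \cdot \min\nolimits_i \mu(f_i).
  \]
\end{lem}
\begin{proof}
  We may assume that the minimum is positive; let $t$ be its reciprocal. Take a
  common log resolution $\pi : W \to Y$ of $\Delta$, of all the functions, and
  of the ideal $(f_1,\dots,f_r)$. Write
  \[
  (f_1,\dots,f_r) \cdot \sO_W = \sO_W(-F)
  \quad\text{and}\quad
  F_i := \divisor \pi^* f_i = F + M_i .
  \]
  Then $-F$ is $\pi$-nef, and the $M_i$ are effective divisors without a common
  point. For $I \subseteq \{1,\dots,r\}$ and $0 \leq p \leq r$, set
  \[
  D_I := nF + \sum_{i \in I} M_i = (n-|I|)F + \sum_{i \in I} F_i
  \quad\text{and}\quad
  \sC_p := \bigoplus_{|I|=p} \sL(tD_I).
  \]
  The inclusions $\sL(tD_I) \subseteq \sL(tD_{I \setminus \{i\}})$, taken with
  the Koszul signs, define a complex
  \[
  0 \to \sC_r \to \cdots \to \sC_1 \to \sC_0 \to 0.
  \]
  This complex is exact. Indeed, near any point of $W$ some $M_i$ is zero. There
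  we have $D_{I \cup \{i\}} = D_I$ for all $I$, so that exterior multiplication
  with the $i$th basis vector is defined and is a contracting homotopy.

  Next, $H^{p-1}(W,\sC_p) = 0$ for all $p \geq 2$. For $p \leq n$ this is
  Fact~\ref{fact:van}, because the second formula for $D_I$ shows that $-D_I$ is
  $\pi$-nef. For $p > n$ it holds because $Y$ is affine and the fibres of $\pi$
  have dimension less than $n$. With $\sZ_p := \ker(\sC_p \to \sC_{p-1})$, the
  long exact sequences give injections
  \[
  H^1(W,\sZ_1) \hookrightarrow H^2(W,\sZ_2) \hookrightarrow \cdots
  \hookrightarrow H^r(W,\sZ_r) = 0.
  \]
  Hence $\sC_1 \to \sC_0$ is surjective on global sections. Using
  $\divisor \pi^* f \geq F$, $D_{\{i\}} \geq F_i$ and \eqref{eq:mu}, we obtain
  \[
  J(nt \divisor \pi^* f) \subseteq J(ntF) = \sum\nolimits_i J(tD_{\{i\}})
  \subseteq \sum\nolimits_i J(tF_i) \subseteq \fm_y .
  \]
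  By \eqref{eq:mu} again, $nt\mu(f) \geq 1$.
\end{proof}

\begin{rem}[Origin of the argument]
  The proof adapts Ein and Lazarsfeld's proof of Skoda's theorem,
  \cite[Sect.~9.6]{Laz04}, to the fractional powers $f_i^t$. Related complexes
  appear in \cite{JM08}, and the classical estimate for a sum of two functions
  is \cite[Thm.~2.9]{DK01}. With some constant depending only on $n$, the
  inequality also follows from Zhuang's uniform Izumi inequality for minimisers
  of the normalised volume, \cite[Sect.~3]{Zhu22}.
\end{rem}

\subsection{Large spaces contain singular functions}

The second estimate says that the usual count of conditions at a smooth point
remains valid at a singular one. The argument is well known;
cf.~\cite[Thm.~6.7.1]{Kol97} and \cite[Sect.~2]{Amb14}.

\begin{lem}[Counting conditions]\label{lem:count}
  In the setting of Definition~\ref{def:mu}, let $k$ be a positive integer and
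  $V \subset \sO(Y)$ a finite-dimensional vector space with
  $\dim V > \binom{k+n-1}{n}$. Then some non-zero $f \in V$ satisfies
  $\mu(f) \geq k/n$.
\end{lem}
\begin{proof}
  Choose a smooth curve $B$ and a morphism $B \to Y$ that sends a point
  $0 \in B$ to $y$ and whose image meets
  $Y_{\mathrm{reg}} \setminus \supp \Delta$. Let $\Gamma \subset Y \times B$ be
  its graph. The local ring $(\sO,\fm)$ of $Y \times B$ at the generic point of
  $\Gamma$ is regular of dimension $n$, with residue field $\bC(B)$. So
  $\sO/\fm^k$ has dimension $\binom{k+n-1}{n}$ over $\bC(B)$, and there is a
  non-zero $\Phi \in V \otimes_{\bC} \bC(B)$ that lies in $\fm^k$.

  Expand $\Phi$ in a basis of $V$ and divide by a coefficient of least order at
  $0$. After shrinking $B$, the function $\Phi$ is then regular, and
  $f := \Phi|_{Y \times \{0\}}$ is a non-zero element of $V$. Blowing up
  $\Gamma$ yields a divisor of log discrepancy $n$ along which $\Phi$ has order
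  at least $k$. As $(y,0) \in \Gamma$, the pair
  $(Y \times B, \Delta \times B + \frac nk \divisor \Phi)$ is not klt at
  $(y,0)$. Now apply Fact~\ref{fact:inv} and \eqref{eq:mu}.
\end{proof}

\subsection{Polynomials are not too singular}

The third estimate is an affine form of the familiar positivity of Tian's
$\alpha$-invariant. Let $P_m$ denote the space of polynomials of degree at most
$m$ on $\bA^n$.

\begin{lem}[Linear bound]\label{lem:poly}
  Let $(X,\Delta)$ be klt and $\nu : X \to \bA^n$ finite and surjective. There
  is a rational number $\varepsilon > 0$ such that
  $(X, \Delta + \frac{\varepsilon}{m} \divisor \nu^* p)$ is klt for all
  $m \geq 1$ and all non-zero $p \in P_m$.
\end{lem}
\begin{proof}
  The ramification divisor $R$ of $\nu$ is a canonical divisor of $X$, so
  $\Delta + R$ is effective and $\bQ$-Cartier. Choose a rational $\lambda > 0$
  such that $\bigl(X, \Delta + \lambda(\Delta+R)\bigr)$ is klt. By
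  Fact~\ref{fact:mult}, the pair $(\bA^n, \frac1m \divisor p)$ is lc. By
  Fact~\ref{fact:finite}, the pair $(X, -R + \frac1m \divisor \nu^* p)$ is
  therefore sub-lc. With $\varepsilon := \lambda/(1+\lambda)$, we have
  \[
  \Delta + \tfrac{\varepsilon}{m} \divisor \nu^* p
  = (1-\varepsilon)\bigl(\Delta + \lambda(\Delta+R)\bigr)
  + \varepsilon \bigl(-R + \tfrac1m \divisor \nu^* p\bigr).
  \]
  The claim follows, since log discrepancies are affine functions of the
  boundary.
\end{proof}

\section{Covers that become étale on a birational model}

Kollár showed that resolving klt singularities does not change the étale
fundamental group, \cite[Sect.~7]{Kol93}; see \cite{Tak03} for the topological
statement. We prove the form that we need by a local version of the classical
Euler characteristic argument against étale covers of Fano manifolds.

\begin{lem}[Descent of étaleness]\label{lem:descent}
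  Let $(Y,\Delta)$ be klt and $\gamma : Y' \to Y$ a quasi-étale Galois morphism
  of normal varieties. Let $\pi : W \to Y$ be projective and birational with $W$
  normal, and let $q : W' \to W$ be the normalisation of $W$ in $\bC(Y')$. If
  $q$ is étale, then so is $\gamma$.
\end{lem}
\begin{proof}
  Fix $y \in Y$. It suffices to show that $\#\gamma^{-1}(y) \geq \deg \gamma$.
  We may assume that $Y$ is affine. Pulling $q$ back to a higher model, we may
  also assume that $\pi$ is a log resolution of $\Delta$ and $\fm_y$. Write
  $\fm_y \cdot \sO_W = \sO_W(-F)$, and choose $c>0$ so that the largest
  coefficient of $\Delta_W + cF$ equals one. The sheaf
  $\sQ := \sL(0)/\sL(cF)$ lives on a thickening of the projective fibre
  $\pi^{-1}(y)$. Fact~\ref{fact:van} applies to $\sL(0)$ and $\sL(cF)$, and gives
  \[
  \chi(\sQ) = \dim_{\bC} \sO(Y)/J(cF).
  \]
  The ideal $J(cF)$ consists of the functions whose pull-back vanishes on the
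  components of $\Delta_W + cF$ with coefficient one. These components lie over
  $y$. Thus $J(cF) = \fm_y$ and $\chi(\sQ) = 1$.

  Since $q$ is étale, the induced map $W' \to Y'$ is a log resolution of the klt
  pair $(Y',\gamma^*\Delta)$ with $\Delta_{W'} = q^*\Delta_W$, and $q^*$ commutes
  with rounding down. The same computation shows that $\chi(q^*\sQ)$ is the
  colength of $J(c\,q^*F)$, and that this is the reduced ideal of a subset of
  $\gamma^{-1}(y)$. By Fact~\ref{fact:chi},
  \[
  \deg \gamma = \chi(q^*\sQ) \leq \#\gamma^{-1}(y). \qedhere
  \]
\end{proof}

\part{Stabilisers and towers}\label{part:proofs}

\section{Proof of Theorem~\ref*{thm:bound} and Corollary~\ref*{cor:xu}}

\subsection{Proof of Theorem~\ref*{thm:bound}}

Since $X$ has a finite affine open cover, we may assume that $X$ is affine. Set
$n := \dim X$, fix a Noether normalisation $\nu : X \to \bA^n$, and take
$\varepsilon$ from Lemma~\ref{lem:poly}. Let $Y \to U \to X$ and $y \in Y$ be as
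in the theorem, let $H$ be the stabiliser of $y$, and set $d := |H|$. We will
show that
\[
d \leq (n^2/\varepsilon)^n.
\]

\subsection*{Step 1: Setup}

Shrinking $U$ around the image of $y$, we may assume that $U$ and $Y$ are
affine. Let $\Delta_Y$ be the pull-back of $\Delta$. The klt property is
preserved by étale morphisms, so $(Y,\Delta_Y)$ is klt by
Fact~\ref{fact:finite}. Its Arnold multiplicity $\mu$ at $y$ is $H$-invariant.
View $P_m$ as a space of $H$-invariant functions on $Y$. Pulling back the pairs
of Lemma~\ref{lem:poly} in the same way, we get
\[
\mu(p) \leq m/\varepsilon \qquad \text{for all } m \geq 1
\text{ and all non-zero } p \in P_m.
\]
Choose $b_1,\dots,b_d \in \sO(Y)$ forming a basis of $\bC(Y)$ over $\bC(Y)^H$.
By the linear independence of field automorphisms, the regular function
\[
h := \det (g^* b_j)_{g \in H,\ 1 \leq j \leq d}
\]
is non-zero. It does not depend on $m$.

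\subsection*{Step 2: The dimension count}

Given $m \geq 1$, set $V := b_1 P_m \oplus \cdots \oplus b_d P_m$ and
$k := \lceil d^{1/n} m \rceil$. For $0 \leq i < n$ we have
$k + i < d^{1/n}(m+1+i)$. Multiplying these inequalities gives
\[
\binom{k+n-1}{n} < d \cdot \binom{m+n}{n} = \dim V.
\]
Lemma~\ref{lem:count} thus yields $p_1,\dots,p_d \in P_m$, not all zero, such
that $f := \sum_j b_j p_j$ satisfies $\mu(f) \geq d^{1/n} m/n$.

\subsection*{Step 3: End of proof}

For every $g \in H$ we have $g^* f = \sum_j (g^* b_j) p_j$ and
$\mu(g^* f) = \mu(f)$. Pick $j$ with $p_j \neq 0$. By Cramer's rule, $h p_j$
lies in the ideal generated by the $g^* f$. Lemma~\ref{lem:skoda} and Step~1 now
give
\[
\frac{d^{1/n} m}{n^2} \leq \frac{\mu(f)}{n} \leq \mu(h p_j)
\leq \mu(h) + \frac{m}{\varepsilon}.
\]
Dividing by $m$ and letting $m \to \infty$, we find
$d^{1/n} \leq n^2/\varepsilon$. \qed

\subsection{Proof of Corollary~\ref*{cor:xu}}

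Consider a connected Galois étale cover of the regular locus, with group $G$.
The normalisation of $\sO^h_{X,x}$ in this cover is a domain that is finite over
a Henselian local ring, and is therefore local. By finite presentation, it comes
from a quasi-étale Galois morphism $Y \to U$ with group $G$, where $(U,u)$ is a
sufficiently small étale neighbourhood of $(X,x)$. There is only one point over
$u$, and $G$ fixes it. So $|G| \leq N$ by Theorem~\ref{thm:bound}. A profinite
group whose finite continuous quotients all have order at most $N$ has order at
most $N$ itself. \qed

\section{Proof of Theorem~\ref*{thm:main}}

\subsection*{Step 1: Pull-back to a resolution}

Choose a projective resolution $\pi : W \to X$ such that $\pi^{-1}(S)$ is
contained in a simple normal crossing divisor $E$. Set $U_i := \pi^{-1}(X_i)$,
let $G_i$ be the Galois group of $\eta_i$, and let $\theta_i : W_i \to U_i$ be
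the normalisation of $U_i$ in $\bC(Y_i)$. Then $\theta_i$ is Galois with group
$G_i$. Over $U_i \setminus E$ it is the base change of $\eta_i$, hence étale.
For $w \in U_i$, the stabiliser of any point over $w$ has order
\[
s_i(w) := |G_i| \big/ \#\theta_i^{-1}(w).
\]
The natural morphism $W_i \to Y_i$ is projective, birational and
$G_i$-equivariant. Every stabiliser on $W_i$ is thus contained in one on $Y_i$,
and Theorem~\ref{thm:bound} gives $s_i(w) \leq N$ for all $i$ and $w$.

\subsection*{Step 2: Constancy along strata}

Sort the points of $W$ according to the components of $E$ on which they lie, and
split the resulting sets into connected components. This partitions $W$ into
finitely many smooth, irreducible, locally closed strata. We claim that $s_i$ is
constant on $Z \cap U_i$ for every stratum $Z$. This set is empty or
irreducible, so it suffices to show local constancy in the Euclidean topology.

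Around a given point of $Z \cap U_i$, choose a polydisc $\Omega \subset U_i$ in
which $E = \{z_1 \cdots z_r = 0\}$ and $Z = \{z_1 = \cdots = z_r = 0\}$. Let
$w \in Z \cap \Omega$. If $\Omega' \subset \Omega$ is a small polydisc centred
at $w$, then the points of $\theta_i^{-1}(w)$ correspond to the connected
components of $\theta_i^{-1}(\Omega')$. These components are normal, and so
remain connected when the preimage of $E$ is removed. The inclusion
$\Omega' \setminus E \subset \Omega \setminus E$ is a homotopy equivalence.
Therefore $\#\theta_i^{-1}(w)$ is the number of connected components of the
covering space $\theta_i^{-1}(\Omega \setminus E)$, which does not depend on
$w$.

\subsection*{Step 3: End of proof}

For $i \geq 1$, set $Y^\circ_{i-1} := \eta_{i-1}^{-1}(X_i)$ and
$W^\circ_{i-1} := \theta_{i-1}^{-1}(U_i)$, and let $H_i$ be the Galois group of
$\bC(Y_i)$ over $\bC(Y_{i-1})$. The varieties $Y_i$ and $Y^\circ_{i-1}$ are the
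normalisations of $X_i$ in these two fields. Hence $\gamma_i$ is the quotient
map $Y_i \to Y_i/H_i = Y^\circ_{i-1}$, followed by an open immersion. Likewise,
$W_i/H_i = W^\circ_{i-1}$. For $w \in U_i$ it follows that
\[
\#\theta_i^{-1}(w) \leq |H_i| \cdot \#\theta_{i-1}^{-1}(w),
\quad\text{that is,}\quad s_i(w) \geq s_{i-1}(w).
\]
Equality holds if and only if $H_i$ acts freely on $\theta_i^{-1}(w)$.

Each stratum $Z$ either misses $U_i$ for all large $i$, or meets every $U_i$. In
the second case, the values of the $s_i$ on $Z \cap U_i$ form a non-decreasing
sequence of integers bounded by $N$, which becomes constant. There are only
finitely many strata, so for all large $i$ we have $s_i = s_{i-1}$ on the whole
of $U_i$. For these $i$, the group $H_i$ acts freely on $W_i$, and
$W_i \to W^\circ_{i-1}$ is étale.

The pair $(Y^\circ_{i-1}, \eta_{i-1}^*\Delta)$ is klt by Fact~\ref{fact:finite}.
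Lemma~\ref{lem:descent} therefore applies to the quasi-étale Galois morphism
$Y_i \to Y^\circ_{i-1}$ and the birational model
$W^\circ_{i-1} \to Y^\circ_{i-1}$. It shows that $\gamma_i$ is étale for all
large $i$. \qed

\end{document}
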